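# Conductance of an interacting quantum wire beyond bosonization

Claude

*Autonomous unpublished manuscript*

## Abstract

The conductance of an interacting wire between free leads is derived from a lattice Hamiltonian, with band curvature, backscattering and umklapp processes retained. The interaction has a range $R$ large compared with the Fermi wavelength, and is repulsive with any strength or moderately attractive. For wire lengths and measuring times up to any power of $R$, the low-temperature conductance is proved to be $e^2/h$, in linear response and at finite bias. Apart from a transient, the corrections are thermally activated or smaller than every power of $1/R$. Under an explicit bound on the interaction forces, the current is quantized with this accuracy in every stationary state, including at zero temperature. The bound is compatible with any profile of the Luttinger parameter.

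72.10.–d, 71.10.Pm, 73.63.Nm

Clean single-mode wires have a conductance close to $g_0=e^2/h$ per spin, although their electrons interact strongly.[1] Safi and Schulz,[2] as well as Maslov and Stone and Ponomarenko,[3] explained this by attaching a Luttinger liquid to leads. In the quadratic bosonized model the leads fix the dc conductance, and free leads give $g_0$. Alekseev, Cheianov and Fröhlich[4] obtained the same value from the chiral anomaly, assuming that the numbers of right and left movers are separately conserved. In a real band they are not. Numerical and functional renormalization group studies find that the contacts backscatter unless they are smooth.[5] Perturbation theory and kinetic equations predict activated corrections due to holes at the band bottom,[6] which become $T^2$ corrections in exponentially long wires.[7] Rigorous derivations of the conductance require weak coupling, and concern either a sample of fixed size[8] or a homogeneous system without free leads.[9] Here we prove the quantization for a microscopic wire with leads, with no expansion in the coupling. The large parameter is Tomonaga's,[10] the range of the interaction. We take the anomaly from ref. 4 and the role of deep holes from refs. 6 and 7. The new step is to bound these holes, and their effect on the current, in the full interacting system.

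We put $e=\hbar=k_B=1$, so that $g_0=1/2\pi$. For a one-body matrix $A$ we write $\Gamma(A)=\sum A_{xy}c_x^\dagger c_y$, and we identify functions of the momentum $k$ with translation invariant matrices. Spinless electrons on an infinite chain are described by

$$H=\Gamma(\varepsilon)+U,\qquad U=\sum_{|z|\le L}U_z(\rho_z),\qquad \rho_z=\frac1R\sum_x w\Big(\frac{x-z}{R}\Big)(n_x-n_0). \tag{1}$$

Here $\varepsilon=-2\cos k$, the velocity is $v=2\sin k$, and $0<n_0<1$. The Fermi level $\mu=-2\cos\pi n_0$ lies at a distance $\Delta=2-|\mu|$ from the nearest band edge. The function $w\ge0$ is smooth, supported in $[-1,1]$, and has integral one. The functions $U_z$ have uniformly bounded derivatives of each order, with $U_z(0)=U_z'(0)=0$. Their dependence on $z$ may be abrupt or random. Quadratic $U_z$ give a two-body interaction. Bosonization of eq.(1) would lead to the model of ref. 2 with $K(z)=[1+U_z''(0)/\pi v_F]^{-1/2}$.

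To exclude phase separation we assume

$$U_z(\rho)\ge-\frac\kappa2\rho^2,\qquad 0\le\kappa<\kappa_0=\inf_{0\le n\le1}\frac{2[e(n)-e(n_0)]}{(n-n_0)^2}, \tag{2}$$

where $e(n)=-(2/\pi)\sin\pi n-\mu n$. Every repulsive interaction is allowed. At half filling $\kappa_0=16/\pi$, so two-body interactions with $0<K<2.29$ are covered.

We fix exponents $p,q$ and an energy $0<\Delta'<\Delta$, take $R$ large and $R\le L\le R^q$, and put

$$\nu=e^{-\Delta'/T}+R^{-p}.$$

The positive constants $c,C$ may depend on these fixed data, but not on $R$, $L$, the temperature, the bias or the time. The symbol $O(R^{-\infty})$ means smaller than every power of $1/R$.

Let $X=x/R$, and let $\theta(X)$ be a monotone step with bounded derivatives, equal to 0 for $x\le-L$ and to 1 for $x\ge L$. The charge on the right is $N=\Gamma(\theta)$, and the current is $J=i[H,N]$. If a voltage with profile $\theta$ is switched on in equilibrium, the charge transferred per unit voltage is given by Kubo's formula,

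$$Q(t)=i\int_0^t\langle[N(s),N]\rangle\,ds. \tag{3}$$

Our first result is that *for $T>0$ below a constant, and whenever $\mathcal E(t)\le1$,*

$$\Big|\frac{Q(t)}t-g_0\Big|\le C\mathcal E(t),\qquad \mathcal E(t)=\frac{L^3t^{-1/2}+L(\nu t)^{1/2}}{\sqrt T}. \tag{4}$$

The first term bounds the transient. If $T\ge R^{-q}$ and $T\ln R\to0$, the second is $O(R^{-\infty})$ for times up to any power of $R$. These times are far longer than the traversal time.

For a finite bias $V$, we choose a smooth even function $0\le\chi(k)\le1$ which vanishes near $k=0,\pi$ and equals one outside small neighborhoods of these points. Let $\chi_\pm$ be its parts with $\pm v>0$. The operators $N_\pm=\Gamma(\chi_\pm^2)$ count right and left movers. As in ref. 4, we give them chemical potentials $\mu\pm V/2$ by starting from the Gibbs state of

$$H_V=\Gamma(\xi)+U,\qquad \xi=\varepsilon-\mu-\tfrac12V(\chi_+^2-\chi_-^2). \tag{5}$$

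The state then evolves with $H$, which does not conserve $N_\pm$. Our second result is that *for $T>0$ and $|V|$ below a constant, the current obeys*

$$|I(t)-g_0V|\le C|V|\,L\,\nu^{1/4}\big(1+t/\sqrt T\big). \tag{6}$$

The third result concerns the limit $t\to\infty$, taken first. In a given configuration of the occupations $n_x$, the interaction energies of an electron added at $X$ and of one removed from $X$ are

$$\phi^{\rm p,h}(X)=\pm\sum_z\Big[U_z\big(\rho_z\pm R^{-1}w(X-z/R)\big)-U_z(\rho_z)\Big].$$

These functions have uniformly bounded derivatives and vanish for $|X|\ge\ell=L/R+1$. Let $\ell$ be fixed, and let $F$ bound $|\partial_X\phi^{\rm p,h}|$ in all configurations. The left and right leads inject Fermi distributions $f_1,f_2$, with chemical potentials $\mu_1,\mu_2$ and temperatures between 0 and $T$. Then *if $0<\Delta'<2-|\mu_i|-4F\ell$ for $i=1,2$, every stationary state satisfies*

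$$|I-g_0(\mu_1-\mu_2)|\le C\nu. \tag{7}$$

Condition (2) is not needed here. One can take $F=\sup|U_z'|\int|w'|+O(1/R)$. Thus eq.(7) covers two-body interactions up to a strength independent of $R$. It also covers any profile $K(z)$, provided $U_z'$ saturates beyond a small fixed density deviation.

The derivations begin with an exact reduction to one-body commutators. For a matrix $A(n)$ which depends on the configuration, define

$$\Gamma_{\rm p}(A)=\sum_{xy}c_x^\dagger A_{xy}(n)c_y,\qquad \Gamma_{\rm h}(A)=\sum_{xy}c_yA_{xy}(n)c_x^\dagger .$$

Inserting a complete set of configurations between the two fermion operators shows that both are positive if $A(n)\ge0$ for all $n$. Moving $U$ to the same middle position gives, for constant $A$,

$$i[H,\Gamma_\alpha(A)]=\Gamma_\alpha\big(i[\varepsilon+\phi^\alpha,A]\big),\qquad \alpha={\rm p,h}. \tag{8}$$

A one-body inequality which holds for all the potentials $\phi^\alpha$ therefore gives a many-body inequality.

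To a function $a(X,k)$, periodic in $k$ and with uniformly bounded derivatives, we associate the matrix

$$\hat a_{xy}=\int\frac{dk}{2\pi}\,a\Big(\frac{x+y}{2R},k\Big)e^{ik(x-y)}.$$

A matrix is called negligible if $\sum_{xy}\sup_n|A_{xy}|=O(R^{-\infty})$. The norm of $\Gamma_\alpha(A)$ is then $O(R^{-\infty})$ as well. A matrix lives on a set $S$ if it equals some $\hat r$ with $r$ supported in $S$, up to a negligible term. All our sets $S$ lie in $|X|\le C\ell$, and powers of $L$ do not affect negligibility. We use three standard facts of semiclassical calculus.[11]

(i) The matrix $\hat a$ is bounded. One has $\hat a\hat b=\widehat{ab}+O(1/R)$ and $iR[\hat a,\hat b]=\widehat{\{a,b\}}+O(1/R)$, where $\{a,b\}=\partial_ka\,\partial_Xb-\partial_Xa\,\partial_kb$. The remainders have expansions in products of derivatives of $a$ and $b$, and live on the supports of these products.

(ii) If $a\ge c$, then $\hat a\ge c/2$ for large $R$.

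(iii) If a Hermitian $\hat r$ lives on $S$, and $b$ is real with $|b|\ge c$ on a fixed neighborhood of $S$, then $\pm\hat r\le C\hat b^2$ up to a negligible term.

Write $1-\chi=\chi_{\rm h}+\chi_{\rm p}$, with $\chi_{\rm h}$ supported near the band bottom and $\chi_{\rm p}$ near the top. Let $b_\alpha$ be a real cutoff function equal to one near $[-\ell,\ell]\times{\rm supp}\,\chi_\alpha$. Then

$$N_e=\Gamma_{\rm h}(\hat b_{\rm h}^2)+\Gamma_{\rm p}(\hat b_{\rm p}^2)$$

counts the holes near the bottom and the electrons near the top inside the wire. We call a Hermitian $O$ an edge operator if $\pm O\le CN_e/R+O(R^{-\infty})$. The lattice form of the anomaly is that

$$i[U,N_\pm]\quad\text{and}\quad i[N_\pm,N]\mp g_0\quad\text{are edge operators.} \tag{9}$$

To see this, let $\psi^\alpha_{xy}=(\phi^\alpha_x-\phi^\alpha_y)/(x-y)$, with the derivative in $x$ on the diagonal. Let $\phi(x)=R^{-1}\sum_zU_z'(\rho_z)w((x-z)/R)$. Then

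$$c_x^\dagger\psi^{\rm p}_{xy}c_y+c_y\psi^{\rm h}_{xy}c_x^\dagger=\delta_{xy}\,\phi'(x).$$

For $x\ne y$ this says that $U$ commutes with $\{c_x^\dagger,c_y\}$. For $x=y$ the two terms are $n_x\phi'(x)$ and $(1-n_x)\phi'(x)$.

Now split $\partial_k\chi_\pm^2=s_{\rm h}+s_{\rm p}$ into its bottom and top parts, so that $\int s_{\rm h}\,dk=\pm1$. Since $i(x-y)a_{xy}=-(\partial_ka)_{xy}$ for a function $a(k)$, we obtain

$$i[U,N_\pm]=\mp g_0\sum_x\phi'(x)+\Gamma_{\rm h}(s_{\rm h}\circ\psi^{\rm h})-\Gamma_{\rm p}(s_{\rm p}\circ\psi^{\rm p}), \tag{10}$$

where $\circ$ is the entrywise product. A Taylor expansion about $(x+y)/2$ shows that $R\,s_\alpha\circ\psi^\alpha$ lives on $[-\ell,\ell]\times{\rm supp}\,s_\alpha$. By (iii), the last two terms are edge operators. Poisson summation gives $\sum_x\phi'(x)=O(R^{-\infty})$. If $U$ is replaced by $N$, all three potentials become $\theta$, and this sum becomes $1+O(R^{-\infty})$. This proves (9).

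We must next show that $N_e$ is small in the Gibbs state of $H_V$. With strong interactions, a large density fluctuation could bring a band edge to the Fermi level, so we first show that such fluctuations are rare. We work on a long finite chain and take any infinite-volume limit at the end. Let $\mathcal F(\omega)=\omega(H_V)-TS(\omega)$ be the free energy of a state $\omega$ which commutes with the particle number, and let $\mathcal F_0$ be its minimum. We claim that for each $z$ in the wire

$$\mathcal F(\omega)-\mathcal F_0\ge cR\,\omega(\rho_z^2)-CR\delta,\qquad \delta=R^{-1/2}+T+|V|. \tag{11}$$

The point is that the last term does not grow with $L$.

Divide the chain into cells of $r=\lceil\sqrt R\,\rceil$ sites, and let $d_x$ be the mean of $n-n_0$ over the cell of $x$. Smoothness of $w$ and Jensen's inequality give

$$\rho_y^2\le R^{-1}\sum_xw\big((x-y)/R\big)d_x^2+CR^{-1/2}. \tag{12}$$

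Let $B_j$ be the union of the cells meeting $[z-4jR,z+4jR]$, and put $D_j=\sum_{x\in B_j}\omega(d_x^2)$. For $j\ge1$ we form a trial state. It agrees with $\omega$ outside $B_j$, and each cell of $B_j$ is in its free ground state with $\lfloor n_0r\rfloor$ electrons.

By subadditivity, this replacement lowers the entropy by at most $|B_j|\ln2$. The bias term changes by at most $C|V||B_j|$. A cell with $m$ electrons has ground state energy $re(m/r)+O(1)$, and each bond between cells costs $O(1)$. Hence $\Gamma(\varepsilon-\mu)$ decreases by at least $\kappa_0D_j/2-C|B_j|/r$.

The terms $U_y$ acting entirely inside $B_j$ increase in total by at most $\kappa D_j/2+C|B_j|R^{-1/2}$, by eqs.(2) and (12). For the terms which straddle the boundary we use $|U_y|\le C\rho_y^2$ and eq.(12). In either state their sum is bounded by $C(D_{j+1}-D_{j-1})+C\sqrt R$. The remaining terms are unchanged. The trial state has free energy at least $\mathcal F_0$, so

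$$\mathcal F(\omega)-\mathcal F_0\ge\tfrac12(\kappa_0-\kappa)D_j-C(D_{j+1}-D_{j-1})-CjR\delta .$$

We remove the boundary term by a form of the hole-filling trick.[12] Multiply by $\gamma^j$, with $0<\gamma<1$, and sum over $j\ge1$. The boundary terms add up to at most $C(\gamma^{-1}-\gamma)\sum\gamma^jD_j$, apart from an end term which vanishes with increasing chain length. For $\gamma$ close to one they are absorbed by half of the first term. Thus $\mathcal F(\omega)-\mathcal F_0\ge cD_1-CR\delta$, and eq.(12) gives (11).

Eq.(11) implies that, for each fixed $\eta>0$ and for $\delta$ small enough, the Gibbs state satisfies

$${\rm Prob}\big(\max_{|z|\le L}|\rho_z|\ge\eta\big)=O(R^{-\infty}). \tag{13}$$

To prove this we use a thermal version of IMS localization.[13] Let $Y=\pm\rho_z$, $y\ge\eta/2$, and let $u>0$ be fixed. Let $\vartheta(Y)$ rise linearly from 0 at $y$ to $\pi/2$ at $y+u$, and be constant elsewhere. Multiplying the Gibbs density matrix on both sides by $\cos\vartheta$ or by $\sin\vartheta$ gives normalized states $\omega_0,\omega_1$ with weights $1-P$ and $P$.

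Their mixture has at least the original entropy, because the operation is unital. Its entropy exceeds the mean entropy of $\omega_0$ and $\omega_1$ by at most $P\ln(e/P)$. The operation also multiplies each hopping matrix element by $\cos(\vartheta-\vartheta')$, where $\vartheta,\vartheta'$ are the values before and after the hop. A hop changes $Y$ by $O(1/R)$, and the squares of these changes, summed with weights $|\xi_{xx'}|$, give $O(R^{-3})$. Only configurations with $Y\ge y-u$ are affected. Therefore

$$(1-P)[\mathcal F(\omega_0)-\mathcal F_0]+P[\mathcal F(\omega_1)-\mathcal F_0]\le TP\ln\frac eP+\frac C{R^3}{\rm Prob}(Y\ge y-u).$$

The first bracket is nonnegative. By eq.(11) the second is at least $c_1R$, with $c_1>0$ depending on $\eta$. Either $P\le e^{1-c_1R/2T}$, or the entropy term is less than $c_1RP/2$. In both cases

$${\rm Prob}(Y\ge y+u)\le P\le e^{1-c_1R/2T}+CR^{-4}\,{\rm Prob}(Y\ge y-u).$$

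Taking $u=\eta/4m$ and iterating $m$ times gives ${\rm Prob}(Y\ge\eta)=O(R^{-4m})$. Summing over $z$ and the two signs proves (13).

We can now count the deep holes. Gibbs states obey the energy–entropy inequality[14]

$$\langle A^\dagger[H_V,A]\rangle\ge T\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}\ge-\Delta'\langle A^\dagger A\rangle-Te^{-\Delta'/T}\langle AA^\dagger\rangle .$$

The second step is $a\ln(a/b)\ge\lambda a-e^{\lambda-1}b$ with $\lambda=-\Delta'/T$.

Choose $\Delta''$ between $\Delta'$ and $\Delta$. Take a finite sequence of cutoffs $b_1=b_{\rm h},b_2,\dots$, each equal to one near the support of the preceding one. If $V$ and the neighborhoods in the definition of $\chi$ are small, we can arrange that $\xi<-\Delta''$ on all their supports. Put $A=\sum_xc_x^\dagger(\hat b_j)_{xz}$ and sum over $z$. Since $[U,c_x^\dagger]=\phi^{\rm h}_xc_x^\dagger$ and ${\rm tr}\,\hat b_j^2\le CL$, we find

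$$\big\langle\Gamma_{\rm h}\big((\xi+\phi^{\rm h}+\Delta')\hat b_j^2\big)\big\rangle\ge-CLe^{-\Delta'/T}. \tag{14}$$

By (i), the Hermitian part of this matrix is $\hat b_j(\xi+\phi^{\rm h}+\Delta')\hat b_j$, plus $1/R$ times a matrix living on ${\rm supp}\,b_j$. In configurations where all $|\rho_z|\le2\eta$ we have $|\phi^{\rm h}|\le C\eta$. For small $\eta$ the Hermitian part is then at most $-c\hat b_j^2+C\hat b_{j+1}^2/R$, up to a negligible term. The other configurations contribute $O(R^{-\infty})$ by eq.(13), because the added electron shifts $\rho_z$ only by $O(1/R)$. Hence

$$\langle\Gamma_{\rm h}(\hat b_j^2)\rangle\le CL\nu+\frac CR\langle\Gamma_{\rm h}(\hat b_{j+1}^2)\rangle .$$

We iterate $p$ times and finish with $\|\Gamma_{\rm h}(\hat b^2)\|\le CL$. Exchanging electrons and holes treats the band top. Thus $\langle N_e\rangle\le CL\nu$.

If $\pm O\le\Pi$ for a positive operator $\Pi$, then $O=\Pi^{1/2}Z\Pi^{1/2}$ with $\|Z\|\le1$, and so $O^2\le\|\Pi\|\Pi$. Every edge operator therefore satisfies

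$$|\langle O\rangle|\le CL\nu,\qquad \langle O^2\rangle\le CL^2\nu. \tag{15}$$

The transport bounds follow from eq.(15) and Bogoliubov's inequality,[15] which for Hermitian $B,O$ reads

$$|\langle[B,O]\rangle|^2\le T^{-1}\langle O^2\rangle\,\langle[B,[H_V,B]]\rangle. \tag{16}$$

The extensive operators $B$ used below are first cut off smoothly at $|x|\sim M$. This adds $O(1/M)$ to the double commutator, and we let $M\to\infty$.

Consider first the finite bias, and put $B=N_+-N_-$. From $\langle[H_V,N]\rangle=0$ and eqs.(9) and (15),

$$I(0)=\tfrac12V\langle i[B,N]\rangle=g_0V+O(|V|L\nu).$$

Similarly, $\langle[H_V,J(t)]\rangle=0$ gives $dI/dt=\frac12V\langle i[B,J(t)]\rangle$. The double commutator in eq.(16) is $[B,[U,B]]$. Up to a negligible error, the outer $B$ can be restricted to $|x|\le4L$, where its norm is at most $CL$. The inner commutator is $-i$ times an edge operator, so the expectation is at most $CL^2\nu^{1/2}$. Since $\|J\|\le2$, we get $|dI/dt|\le C|V|L\nu^{1/4}/\sqrt T$. This proves eq.(6).

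For the Kubo formula we put $V=0$. Let $\theta_\tau=e^{i\varepsilon\tau}\theta e^{-i\varepsilon\tau}$ and $A=\theta-\chi\theta\chi$. Duhamel's formula for $\Gamma(\chi\theta\chi)$ and the equation of motion for $\Gamma(A)$ give

$$N(t)=\Gamma(\chi\theta_t\chi+A)+\int_0^tO_{t-s}(s)\,ds,\qquad O_\tau=i[H,\Gamma(A)]+i[U,\Gamma(\chi\theta_\tau\chi)]. \tag{17}$$

The norm of $\Gamma(\cdot)$ is bounded by the trace norm of its argument, and $\theta_\tau-\theta$ has trace norm at most $2\tau$. Let $\tau_0$ be a large multiple of $L$. For $\tau\le\tau_0$ we then have $\|O_\tau\|\le CL^2$ and $\|[\Gamma(\chi\theta_\tau\chi+A),N]\|\le CL$.

For $\tau\ge\tau_0$ we use that $\chi_+\theta\chi_-$ is negligible. Up to a trace norm $O(R^{-\infty})$,

$$\chi\theta_\tau\chi=\chi_+^2-\chi_+(1-\theta_\tau)\chi_++\chi_-\theta_\tau\chi_- .$$

For $x\le L$ and $y\ge-2L$, the phase in $(e^{-i\varepsilon\tau}\chi_+)_{xy}$ has a $k$ derivative of modulus at least $c(|x|+|y|+\tau)$. Repeated integration by parts shows that the second term above is supported on sites to the left of $-2L$, with the same accuracy and uniformly in $\tau$. The third term is likewise supported to the right of $2L$. Neither contributes to a commutator with $U$ or $N$, so in these commutators $\Gamma(\chi\theta_\tau\chi)$ can be replaced by $N_+$.

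Up to a negligible term, $A$ is the sum of $A_\alpha=\chi_\alpha\theta+\theta\chi_\alpha-\chi_\alpha\theta\chi_\alpha$ over $\alpha={\rm h,p}$. We write the first of these in hole form. By eq.(8), (i) and (iii), $i[H,\Gamma(A)]$ is a constant plus an edge operator. So is $i[\Gamma(A),N]$, and here the constant vanishes because $[A_{\rm h},\theta]$ has zero diagonal. Together with eq.(9), this shows that for $\tau\ge\tau_0$ the operator $O_\tau$ is a constant plus an edge operator, and that

$$\langle i[\Gamma(\chi\theta_\tau\chi+A),N]\rangle=g_0+O(L\nu).$$

Put $B_s=\int_0^sN(-s')\,ds'$. Inserting eq.(17) into eq.(3) gives

$$Q(t)=g_0t+O(L^2+L\nu t)+\int_0^t\langle i[O_\tau,B_{t-\tau}]\rangle\,d\tau .$$

Since $[H,B_s]=i(N(-s)-N)$, we have $\langle[B_s,[H,B_s]]\rangle=2Q(s)$. Thus eq.(16) bounds the last integral in terms of $Q$ itself, and the constants in $O_\tau$ drop out of the commutator. With $Q^*=\max_{s\le t}Q(s)$ and $\mathcal E(t)\le1$, we find for all $s\le t$

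$$|Q(s)-g_0s|\le C(L^2+L\nu t)+C\big(L^3+L\nu^{1/2}t\big)\sqrt{Q^*/T}\le C\mathcal E(t)\big(t+\sqrt{tQ^*}\big).$$

This gives first $Q^*\le Ct$, and then eq.(4).

We now turn to the stationary states, for which no Gibbs state is available. Start with the leads disconnected and in equilibrium, and with the wire in any state. Connect them and average over time. Every limit point of these averages is stationary, so eq.(7) will bound the mean current at infinite time.

In such a state, average the one-body density matrix over positions $|x|\sim M$ in lead $i$, and let $M\to\infty$ along a subsequence. This defines momentum distributions $0\le m_i(k)\le1$. For incoming momenta $m_i=f_i$. Indeed, a smooth incoming wave packet far out in a lead, evolved freely backward in time, moves away from the wire. Its time-integrated amplitude on the wire tends to zero with its distance, by nonstationary phase. By Duhamel's formula its occupation is then the initial one, uniformly in time. The rest of the argument uses only stationarity and this property.

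Let $a(X,k)$ be real and equal to $a_1(k)$ and $a_2(k)$ far in the two leads. Cut it off smoothly at $|x|\sim M$, use the derivative of the cutoff as the averaging weight above, and take the expectation of eq.(8). The left side vanishes, and the cutoff produces the flux at infinity:

$$\big\langle\Gamma_{\rm h}\big(i[\varepsilon+\phi^{\rm h},\hat a]\big)\big\rangle=\int\frac{dk}{2\pi}\,v\,\big[a_2(1-m_2)-a_1(1-m_1)\big]. \tag{18}$$

The same equation holds for electrons, with $m_i$ in place of $1-m_i$.

Holes may now be trapped at the very bottom of the band, and we make no attempt to bound their number. It is enough to show that a layer of energies above them contains almost no holes. For this we use Hörmander's positive commutator method,[16] with a function $a$ which decreases along the classical motion in every potential $\phi^{\rm h}$.

Let $E=\varepsilon+2$ and $E_*=\min_i(2-|\mu_i|)-\Delta'$. Since $E_*>4F\ell$, we can choose

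$$2F\ell<\Lambda<E_1<E_2<E_*-\Lambda .$$

Take a smooth $\lambda(X)$ of compact support, with $\lambda^2>F$ on $[-\ell,\ell]$ and $\int\lambda^2=\Lambda$. Take a smooth $\sigma$ of compact support in $(\Lambda,E_*)$ which does not vanish on $[E_1,E_2+\Lambda]$. Define

$$y=E+\int_{-\infty}^X\lambda^2\quad(v>0),\qquad y=E+\int_X^\infty\lambda^2\quad(v<0),$$

and put $a=\int_y^\infty\sigma^2$ and $b=\sigma(y)\lambda(X)$. The function $a$ is smooth, because it is constant near $k=0$ and vanishes for $E\ge E_*$. Its Poisson bracket is

$$\{\varepsilon+\phi^{\rm h},a\}=-b^2\,|v|\,\Big(1-{\rm sgn}(v)\frac{\partial_X\phi^{\rm h}}{\lambda^2}\Big). \tag{19}$$

On the support of $b$, the factor multiplying $-b^2$ is smooth and at least $c$, in every configuration. The higher terms of the commutator contain derivatives of $\partial_Xa$, or derivatives of both $\partial_ka$ and $\partial_X\phi^{\rm h}$. They therefore live on the support of $b$.

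By enlarging the supports of $\lambda$ and $\sigma$ slightly, we obtain a sequence $b^{(1)}=b,b^{(2)},\dots$ of such functions, each nonzero on the support of the preceding one. Eqs.(18) and (19), with (i)–(iii), give

$$\Phi^{(j)}_{\rm out}+\frac cR\big\langle\Gamma_{\rm h}\big((\hat b^{(j)})^2\big)\big\rangle\le\Phi^{(j)}_{\rm in}+\frac C{R^2}\big\langle\Gamma_{\rm h}\big((\hat b^{(j+1)})^2\big)\big\rangle+O(R^{-\infty}).$$

Here the right side of eq.(18) has been written as $\Phi_{\rm out}-\Phi_{\rm in}$, the difference of the nonnegative outgoing and incoming hole fluxes. The incoming holes are thermal and have $E<E_*$, so $\Phi_{\rm in}^{(j)}\le Ce^{-\Delta'/T}$. Each expectation is at most $CR$. After $p$ iterations we get

$$\Phi^{(1)}_{\rm out}+R^{-1}\langle\Gamma_{\rm h}(\hat b^2)\rangle\le C\nu. \tag{20}$$

The same bound holds for electrons at the band top.

Now choose $\chi$ to rise from 0 to 1 between $E_1$ and $E_2$, and to fall symmetrically at the top. Then $b\neq0$ on $[-\ell,\ell]\times{\rm supp}\,s_{\rm h}$, so eqs.(10) and (20) give $|\langle i[U,N_+]\rangle|\le C\nu$. The electron form of eq.(18), with $a=\chi_+^2$, turns this into

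$$\Big|\int_{v>0}\frac{dk}{2\pi}\,v\,\chi^2(m_2-f_1)\Big|\le C\nu .$$

The same bound holds with $1-\chi^2$ in place of $\chi^2$. Near the bottom we have $|m_2-f_1|\le(1-m_2)+(1-f_1)$, and the weights $a_1,a_2$ in $\Phi^{(1)}$ are at least $c$ for $E\le E_2$. This part is thus bounded by $C(\Phi_{\rm out}^{(1)}+\Phi_{\rm in}^{(1)})$, and the top is treated in the same way. Finally, the electron form of eq.(18) with $a=\theta$ gives

$$I=\int_{v>0}\frac{dk}{2\pi}\,v\,(m_2-f_2)=\int_{-2}^2\frac{d\varepsilon}{2\pi}(f_1-f_2)+O(\nu)=g_0(\mu_1-\mu_2)+O(\nu),$$

which is eq.(7).

In conclusion, the value $g_0$ found in refs. 2 and 3 requires neither a linear spectrum, nor a quadratic boson Hamiltonian, nor exactly conserved chiral charges. For smooth interactions of any repulsive strength, band curvature and inelastic collisions produce no correction at any order in $1/R$, $T$ or $V$, within the ranges of eqs.(4) and (6). In particular, the $T^2$ correction of ref. 7 cannot develop on scales of length and time which are powers of $R$ when $T\ln R\to0$. Under the force condition the quantization holds at infinite time, whatever the initial state of the wire. Our results do not cover interactions with a range of one lattice spacing, or interacting leads, and the powers of $L$ and $\nu$ in eqs.(4) and (6) have not been optimized. For a strong, purely two-body repulsion, the limit $t\to\infty$ at fixed $R$ remains open. It would require a bound on the lifetime of the rare density fluctuations in eq.(13).
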